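\documentclass[a4paper]{article}
\usepackage[centertags,leqno]{amsmath}
\usepackage{amsthm,amssymb,geometry}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dia}{\hfill$\Diamond$}

\title{Invariance of Pathwise Uniqueness under Change of Drift\\ for One-dimensional Stochastic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
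\maketitle
\hrule
\begin{abstract}
\noindent For an arbitrary measurable diffusion coefficient, we prove that a one-dimensional stochastic differential equation with generalized drift has a pathwise unique solution for every initial distribution if and only if the equation without drift has. The reason is that the local time condition (LT), long known to be sufficient for pathwise uniqueness, is also necessary away from the absorbing points. For time-dependent measurable coefficients, which may degenerate, we prove that existence and pathwise uniqueness are preserved by every Girsanov transformation with a bounded Markovian integrand. No regularity of any coefficient is assumed. Examples show that the first theorem fails for singular drift and that the second fails in dimension two.
\end{abstract}
\hrule

\section{Introduction and Preliminaries}

We work on complete probability spaces $(\Omega,\mathcal F,\PP)$ with filtrations satisfying the usual conditions, and all processes are adapted. The right and left local times of a continuous semimartingale $Z$ are $L^Z_+$ and $L^Z_-$. We say that $Z$ has \emph{no local time at zero} if $L^Z_\pm(\,\cdot\,,0)=0$. Labels beginning with A belong to the Appendix. The word ``increasing'' is used in the wide sense.

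Two classes of one-dimensional stochastic differential equations (SDEs) are considered. Equations with \emph{ordinary drift} have the form
\begin{equation}\label{eq:ord}
X_t=x_0+\int_0^t b(s,X_s)\dd B_s+\int_0^t a(s,X_s)\dd s .
\end{equation}
Here $B$ is a $d$-dimensional Wiener process, and $b$ and $a$ are Borel functions with values in $\R^d$ and $\R$. Equations with \emph{generalized drift} have the form
\begin{equation}\label{eq:gen}
X_t=X_0+\int_0^t b(X_s)\dd B_s+\int_\R L^X_+(t,y)\,\nu(\mathrm dy).
\end{equation}
Here $d=1$, $b$ is a real Borel function, and $\nu$ is a \emph{drift measure}: a set function which is a finite signed measure on each bounded interval and satisfies $\nu(\{x\})<1/2$ for all $x$. The choice $\nu=0$ gives the equation without drift,
\begin{equation}\label{eq:none}
X_t=X_0+\int_0^t b(X_s)\dd B_s .
\end{equation}

\begin{defi}
A \emph{solution} is a continuous process in $\overline\R=[-\infty,+\infty]$ which starts in $\R$, is stopped when it reaches $\pm\infty$, and satisfies the equation before that time. It is \emph{strong} if it is adapted to the completed filtration generated by $X_0$ and $B$. \emph{Pathwise uniqueness} holds if any two solutions on the same filtered space, with the same initial value and Wiener process, are indistinguishable.
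\end{defi}

In the theory of weak solutions the drift can be removed. By Girsanov's theorem, existence and uniqueness in law for Eq.~\eqref{eq:ord} are unaffected when $a$ is replaced by $a+b\cdot c$ with $c$ bounded. For Eq.~\eqref{eq:gen}, H.J.~Engelbert and W.~Schmidt \cite{ES} found necessary and sufficient conditions in which $\nu$ does not occur. S.~Blei and H.J.~Engelbert \cite{BE} extended this theory to singular drift, where $\nu$ need not be locally finite.

For strong solutions these methods give no such conclusion. A change of measure replaces $B$ by a Wiener process whose filtration may be smaller, as in B.S.~Tsirelson's example \cite{T75}. The space transformation of A.K.~Zvonkin \cite{Z} replaces $b$ by a different coefficient. Moreover, M.T.~Barlow \cite{Ba} showed that Eq.~\eqref{eq:none} may have no strong solution even for a continuous $b$ bounded away from zero. Theorems on pathwise uniqueness in the presence of drift have therefore been proved separately for each regularity class of $b$. We mention T.~Yamada and S.~Watanabe \cite{YW}, S.~Nakao \cite{N}, A.K.~Zvonkin \cite{Z}, A.Yu.~Veretennikov \cite{V}, J.F.~Le Gall \cite{LG83,LG84}, H.J.~Engelbert and W.~Schmidt \cite{ES} and, for Sobolev coefficients, N.~Champagnat and P.-E.~Jabin \cite{CJ}. Many of these results can be obtained by verifying the following condition.

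\begin{defi}\label{def:LT}
Let $b$ be a real Borel function. A \emph{$b$-pair} consists of two processes of the form
\[
X_t=X_0+\int_0^{t\wedge S} b(X_s)\dd B_s+V_{t\wedge S},\qquad
Y_t=Y_0+\int_0^{t\wedge S} b(Y_s)\dd B_s+V'_{t\wedge S},
\]
where $S$ is a stopping time and $V,V'$ are arbitrary continuous processes of locally bounded variation. We say that $b$ satisfies \emph{(LT) on the open set $O$} if $X-Y$ has no local time at zero for every $b$-pair with values in a compact interval contained in $O$.
\end{defi}

For $O=\R$ this is, after localization, condition (LT) of M.T.~Barlow and E.~Perkins \cite{BP}. Its sufficiency for pathwise uniqueness of Eq.~\eqref{eq:gen} is known; see M.~Rutkowski \cite{R} and O.~Menoukeu-Pamen, Y.~Ouknine and L.~Tangpi \cite{MOT}.

Our purpose is to show that regularity of $b$ is not needed to pass from one drift to another. We obtain three main results.
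\begin{itemize}
\item For every Borel $b$ and every drift measure $\nu$, Eq.~\eqref{eq:gen} has a pathwise unique solution for every initial distribution if and only if Eq.~\eqref{eq:none} has (Theorem~\ref{thm:gen}). This is the strong counterpart of the theorem of Engelbert and Schmidt.
\item Given existence and uniqueness in law, pathwise uniqueness for these equations is \emph{equivalent} to (LT) on $\{b\neq0\}$ (Theorem~\ref{thm:gen}).
\item For arbitrary Borel $a$ and $b$, existence and pathwise uniqueness for Eq.~\eqref{eq:ord} persist when $a$ is replaced by $a+b\cdot c$, where $c(t,x)$ is any bounded Borel function. There is also a version for unbounded $c$ (Theorem~\ref{thm:ord}).
\end{itemize}
To our knowledge, none of these statements was known without regularity assumptions. They reduce the uniqueness problem to the equation without drift. We do not attempt to list the coefficients for which that equation is pathwise unique, and we treat generalized drift only for time-independent $b$.

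The proofs share one idea. A pathwise unique solution on the line depends increasingly on its initial value $x$. Hence an event such as ``the solution exits an interval at its upper end'' has an indicator $u(x)$ which increases with $x$, and in natural scale $\|u(x)-u(y)\|^2_{L^2}=|x-y|$. Smoothing $u$ \emph{in the noise variable} by the Ornstein--Uhlenbeck semigroup turns this identity into an approximation of $|x-y|$. The approximation can replace the one of Yamada and Watanabe: monotonicity bounds its first order terms, and strong solvability makes its second order term small.

Several tools come from earlier work. Chaos expansions of solutions are due to A.Yu.~Veretennikov and N.V.~Krylov \cite{VK}; see also Y.~Le Jan and O.~Raimond \cite{LJR}. Testing measurability by slightly perturbing the noise is an idea of B.S.~Tsirelson \cite{T97}. Deducing uniqueness from the fact that the maximum of two solutions is a solution is the method of \cite{LG83}.

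Section~\ref{sec:mono} studies monotone functionals of the Wiener process, and Section~\ref{sec:measure} their behaviour under a change of measure. Ordinary, generalized and singular drift are then treated in Sections~\ref{sec:ord}, \ref{sec:gen} and \ref{sec:sing}.

We close with the known facts that will be used. By \cite{YW}, existence and pathwise uniqueness for a fixed initial value imply uniqueness in law, and all solutions are then given by one adapted functional of their Wiener process. Conversely, strong existence and uniqueness in law imply pathwise uniqueness (A.S.~Cherny \cite{C}). Put $N_b=\{b=0\}$, and let $E_b$ be the closed set of points in no neighbourhood of which $b^{-2}$ is integrable. The next theorem is from \cite{ES}; see also \cite[Sections 1 and 3]{BE}.

\begin{theorem}\label{thm:ES}
(i) Eq.~\eqref{eq:gen} has a solution, unique in law, for every initial distribution if and only if $E_b=N_b$.

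(ii) Every solution of Eq.~\eqref{eq:gen} is constant from its first entry into $E_b$.

(iii) There is a positive right-continuous function $g_\nu$, with $g_\nu$ and $1/g_\nu$ of locally bounded variation, whose primitive $G$ satisfies $\mathrm dG(X_t)=(bg_\nu)(X_t)\dd B_t$ before explosion, for every solution $X$ of Eq.~\eqref{eq:gen}.
\end{theorem}

\section{Properties of Monotone Wiener Functionals}\label{sec:mono}

Let $\W$ be the space of continuous paths in $\R^d$ starting at $0$. It carries the Wiener measure $\mu$, with expectation $\E_\mu$, and the uncompleted canonical filtration $(\mathcal W_t)$. The path $w\oplus_t v$ equals $w$ on $[0,t]$ and has the increments of $v$ afterwards.

\begin{defi}\label{def:mono}
A $(\mathcal W_t)$-predictable process $\Xi$ with values in $\overline\R$ is \emph{monotone} if for all $s\le t$ there is a Borel map $\Phi_{s,t}:\overline\R\times\W\to\overline\R$, increasing in its first argument, such that
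\[
\Xi_t(w\oplus_s v)=\Phi_{s,t}(\Xi_s(w),v)\qquad\text{for $\mu\otimes\mu$-a.e. }(w,v).
\]
\end{defi}

A \emph{shift} of a Wiener process $W$ on a filtered space is a process $B=W+\int_0^\cdot\theta_s\dd s$, where $\theta$ is progressive and $\int_0^t|\theta_s|^2\dd s<\infty$ a.s.\ for all $t$. The process $\theta$ need not be a functional of $W$. By Lemma~\ref{lem:girs}, $\mu$-a.s.\ statements on a bounded time interval remain true when $B$ is substituted for $w$.

Let $\Hi=L^2((0,1)\times\W,\mathrm dz\otimes\mu)$, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. For $0<r<1$ the Ornstein--Uhlenbeck operator is
\[
Q_r\eta(z,v)=\int\eta\bigl(z,rv+\sqrt{1-r^2}\,v'\bigr)\,\mu(\mathrm dv').
\]
It is a self-adjoint contraction which preserves positivity and constants. It multiplies the $n$-th Wiener chaos by $r^n$, so $Q_r\eta\to\eta$ as $r\uparrow1$. Let $\Pi_t$ be the orthogonal projection onto the functions of $z$ and of the increments of $v$ after time $t$. Then $\Pi_t\to\Pi_s$ strongly as $t\downarrow s$.

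Fix $T>0$ and $\xi\in\Hi$ depending on the path only through its restriction to $[0,T]$. We freeze the past of the path and smooth its future:
\begin{equation}\label{eq:M}
M_t(w)=Q_r\bigl[(z,v)\mapsto\xi(z,w\oplus_t v)\bigr]\in\Hi,\qquad 0\le t\le T .
\end{equation}
Part (iii) of the next lemma is related to the It\^o formula for forward and backward integrals in \cite{PP}.

\begin{lemma}\label{lem:ito}
The process $M$ has a continuous version, and there is a predictable $\Hi^d$-valued process $N$ with the following properties.

(i) $(1-r^2)\,\E_\mu\int_0^T\|N_s\|^2\dd s=\|\xi\|^2-\|Q_r\xi\|^2$.

(ii) $\Pi_sN_s=N_s$ a.e., and $M_t=\E_\mu M_t+\int_0^t\Pi_tN_s\dd w_s$ a.s.\ for every $t\le T$.

(iii) If $B,B'$ are shifts of the same Wiener process and $\Delta=M(B)-M(B')$, then
\[
\|\Delta_t\|^2=2\int_0^t(N_s(B),\Delta_s)\dd B_s-2\int_0^t(N_s(B'),\Delta_s)\dd B'_s+(1-r^2)\int_0^t\|N_s(B)-N_s(B')\|^2\dd s .
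\]
\end{lemma}

\begin{proof}
For a step function $h$ write $\mathcal E_{s,t}(h,w)=\exp(\int_s^th\dd w-\frac12\int_s^t|h|^2)$. First let $\xi$ be a finite sum $\sum_jk_j(z)\,\mathcal E_{0,T}(h_j,w)$ with $k_j\in L^2(0,1)$. Then $M=\sum_jM^j$, where
\[
M^j_t(w)=\mathcal E_{0,t}(h_j,w)\;k_j\otimes\mathcal E_{t,T}(rh_j,\cdot).
\]
Put $N_t=\sum_jh_j(t)M^j_t$. Since $\Pi_t\mathcal E_{s,T}(rh_j,\cdot)=\mathcal E_{t,T}(rh_j,\cdot)$ for $s\le t$, property (ii) is the linear equation satisfied by a stochastic exponential. Next,
\[
(M^i_t(B),M^j_t(B'))=(k_i,k_j)\,\mathcal E_{0,t}(h_i,B)\,\mathcal E_{0,t}(h_j,B')\exp\Bigl(r^2\int_t^Th_i\cdot h_j\dd s\Bigr).
\]
As $B$ and $B'$ have the same martingale part, the product rule gives
\begin{equation}\label{eq:prod}
\begin{split}
\mathrm d(M(B),M(B'))={}&(N(B),M(B'))\dd B+(M(B),N(B'))\dd B'\\
&+(1-r^2)(N(B),N(B'))\dd t .
\end{split}
\end{equation}
Applying this to $(B,B)$, $(B,B')$ and $(B',B')$ yields (iii). For $B=B'=w$, formula \eqref{eq:prod} shows that $\|M\|^2$ is a submartingale. It starts at $\|Q_r\xi\|^2$ and has terminal expectation $\|\xi\|^2$. This proves (i), and Doob's inequality gives
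\begin{equation}\label{eq:doob}
\mu\Bigl(\sup_{t\le T}\|M_t\|\ge\delta\Bigr)\le\delta^{-2}\|\xi\|^2 .
\end{equation}

A general $\xi$ is the limit of such sums $\xi^n$. Apply (i) and \eqref{eq:doob} to their differences. The processes $N^n$ converge in $L^2(\mathrm ds\otimes\mu;\Hi^d)$ to some $N$, and the $M^n$ converge uniformly on $[0,T]$ in probability. Their limit is a version of \eqref{eq:M}, because $\E_\mu\|M_t^n-M_t\|^2\le\|\xi^n-\xi\|^2$. Thus (i) and (ii) hold. Both sequences still converge in probability after substitution of $B$ or $B'$, by absolute continuity. In particular, the integrands of the two stochastic integrals in (iii) converge in $L^2([0,T])$ in probability. Since the drifts of $B$ and $B'$ lie in $L^2([0,T])$, (iii) passes to the limit.
\end{proof}

The total order of the line enters through the following lemma.

\begin{lemma}\label{lem:align}
Let $\Xi$ be monotone, $t>0$, and $\phi$ a bounded Borel function. There is a Borel function $\gamma_{t,\phi}$ with values in $\R^d$ such that
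\begin{equation}\label{eq:rep}
K^\phi_u:=\E_\mu[\phi(\Xi_t)\mid\mathcal W_u]=\E_\mu\phi(\Xi_t)+\int_0^u\gamma_{t,\phi}(s,\Xi_s)\dd w_s,\qquad u\le t .
\end{equation}
If $\phi$ and $\psi$ are bounded and increasing, then $\gamma_{t,\phi}(s,\Xi_s)\cdot\gamma_{t,\psi}(s,\Xi_s)\ge0$ for a.e.\ $(s,w)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the integrand in the martingale representation of $\phi(\Xi_t)$. By Lebesgue's differentiation theorem in $L^2(\mu)$, for a.e.\ $s$ the variable $\Gamma_s$ is the limit, as $\eps\downarrow0$, of
\[
\eps^{-1}\E_\mu[\phi(\Xi_t)(w_{s+\eps}-w_s)\mid\mathcal W_s]=\eps^{-1}\int\phi(\Phi_{s,t}(\Xi_s,v))\,(v_{s+\eps}-v_s)\,\mu(\mathrm dv).
\]
Hence $\Gamma_s$ is a function of $\Xi_s$. Conditioning $\Gamma$ on $(s,\Xi_s)$ under $\mathrm ds\otimes\mu$ gives a jointly Borel version $\gamma_{t,\phi}$.

Let $\phi,\psi$ be increasing. For $u\le t$, both $K^\phi_u=\int\phi(\Phi_{u,t}(\Xi_u,v))\,\mu(\mathrm dv)$ and $K^\psi_u$ are increasing functions of $\Xi_u$. Two increasing functions on $\overline\R$ have non-negative covariance under every probability law. Using the conditional law of $\Xi_u$ given $\mathcal W_s$, $s\le u$, we get
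\[
\E_\mu\bigl[\langle K^\phi,K^\psi\rangle_u-\langle K^\phi,K^\psi\rangle_s\bigm|\mathcal W_s\bigr]=\operatorname{Cov}_\mu(K^\phi_u,K^\psi_u\mid\mathcal W_s)\ge0 .
\]
So $\langle K^\phi,K^\psi\rangle$ is a continuous submartingale of bounded variation. By uniqueness of the Doob--Meyer decomposition it is increasing, and its density is non-negative.
\end{proof}

\begin{proposition}\label{prop:nolt}
Let $\Xi$ be monotone, let $\phi:\overline\R\to[0,1]$ be increasing, and put $K_t=\E_\mu[\phi(\Xi_T)\mid\mathcal W_t]$. If $B$ and $B'$ are shifts of the same Wiener process, then $Z=K(B)-K(B')$ has no local time at zero.
\end{proposition}

\begin{proof}
Write $\Gamma_s=\gamma_{T,\phi}(s,\Xi_s)$. We apply Lemma~\ref{lem:ito} to $\xi(z,w)=\ind_{\{z<\phi(\Xi_T(w))\}}$. Define $u_t(x)\in\Hi$ by
\[
u_t(x)(z,v)=\ind_{\{z<\phi(\Phi_{t,T}(x,v))\}} .
\]
For each $t\le T$ we have $M_t=Q_ru_t(\Xi_t)$ and $K_t=(u_t(\Xi_t),1)=(M_t,1)$ a.s. The indicators $u_t(x)$ increase with $x$, so
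\[
\|u_t(x)-u_t(y)\|^2=|(u_t(x)-u_t(y),1)| .
\]
Let $\mathcal B=\{\eta\in\Hi:|\eta|\le1\text{ a.e.}\}$. It follows that for each $t\le T$, a.s.,
\begin{equation}\label{eq:delta}
\Delta_t\in\mathcal B,\qquad\|\Delta_t\|^2\le|Z_t|,
\end{equation}
and that $\|\Delta_t\|^2\to|Z_t|$ a.s.\ along any sequence $r\uparrow1$.

We claim that for every $r$ and a.e.\ $(s,w)$,
\begin{equation}\label{eq:L1}
|(N_s,\eta)|\le|\Gamma_s|\qquad\text{for all }\eta\in\mathcal B .
\end{equation}
Fix $\eta\in\mathcal B$ and $t\le T$. Since $1\pm\eta\ge0$ and $Q_r$ preserves order, the two variables $(M_t,1\pm\eta)$ are bounded increasing functions of $\Xi_t$. By Lemma~\ref{lem:ito}(ii), the integrands in their martingale representations are $\Gamma_s\pm(\Pi_tN_s,\eta)$. Lemma~\ref{lem:align} gives
\[
|\Gamma_s|^2-|(\Pi_tN_s,\eta)|^2\ge0\qquad\text{for a.e. $(s,w)$ with }s<t .
\]
Let $\eta$ run through a countable subset of $\mathcal B$ which is dense for the norm of $\Hi$, and let $t\downarrow s$ through the rationals. This proves \eqref{eq:L1}.

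By \eqref{eq:delta} and \eqref{eq:L1}, $\mathrm ds\otimes\PP$-a.e.,
\[
|(N_s(B),\Delta_s)|\le|\Gamma_s(B)|\,\ind_{\{Z_s\ne0\}},\qquad|(N_s(B'),\Delta_s)|\le|\Gamma_s(B')|\,\ind_{\{Z_s\ne0\}} .
\]
Thus the stochastic integrals in Lemma~\ref{lem:ito}(iii) can be written with the integrators $\int|\Gamma(B)|\dd B$ and $\int|\Gamma(B')|\dd B'$, which do not depend on $r$, and with integrands bounded by $2\cdot\ind_{\{Z\neq0\}}$. The last term in (iii) tends to zero in probability as $r\uparrow1$, by (i) and absolute continuity. Lemma~\ref{lem:limit} finishes the proof.
\end{proof}

\section{Change of Measure}\label{sec:measure}

We show next that the processes $\Xi(B)$, where $B$ ranges over the shifts of a given Wiener process, are closed under taking maxima.

\begin{theorem}\label{thm:max}
Let $\Xi$ be monotone and let $B,B'$ be shifts of a Wiener process $W$. Put $X=\Xi(B)$, $X'=\Xi(B')$ and
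\[
\widetilde B_t=\int_0^t\ind_{\{X_s\ge X'_s\}}\dd B_s+\int_0^t\ind_{\{X_s<X'_s\}}\dd B'_s .
\]
Then $\widetilde B$ is a shift of $W$, and $X_t\vee X'_t=\Xi_t(\widetilde B)$ a.s.\ for every $t$.
\end{theorem}

\begin{proof}
The first assertion is clear. Let $\theta,\theta'$ be the drifts of $B,B'$. Setting them to zero once $\int_0^t(|\theta_s|^2+|\theta'_s|^2)\dd s$ reaches $n$ changes nothing before that time. We may therefore assume that this integral is bounded. After an equivalent change of measure, $\widetilde B$ is a Wiener process, and $B,B'$ are shifts of it. Write $Y=X\vee X'$ and $\widetilde X=\Xi(\widetilde B)$.

Let $T,\phi,K,Z$ be as in Proposition~\ref{prop:nolt}. Since $K_s$ is an increasing function of $\Xi_s$, we have
\[
\{Z>0\}\subseteq\{X\ge X'\}\subseteq\{Z\ge0\}
\]
up to $\mathrm ds\otimes\PP$-null sets. By Proposition~\ref{prop:nolt}, Tanaka's formula and \eqref{eq:tanaka}, $\mathrm dZ^+=\ind_{\{X\ge X'\}}\dd Z$. Hence \eqref{eq:rep} gives
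\[
\mathrm d\bigl(K(B)\vee K(B')\bigr)_s=\gamma_{T,\phi}(s,Y_s)\dd\widetilde B_s .
\]
Evaluate this at time $T$ and subtract \eqref{eq:rep} for the path $\widetilde B$:
\begin{equation}\label{eq:diff}
\phi(Y_T)-\phi(\widetilde X_T)=\int_0^T\bigl(\gamma_{T,\phi}(s,Y_s)-\gamma_{T,\phi}(s,\widetilde X_s)\bigr)\dd\widetilde B_s .
\end{equation}
The right-hand side is the terminal value of a bounded martingale. Taking expectations, we see that $Y_T$ and $\widetilde X_T$ have the same law, say $\pi_T$.

We prove by induction on $n$ that, for all $T>0$ and all $\psi\in L^2(\pi_T)$, the variable $\psi(Y_T)-\psi(\widetilde X_T)$ is orthogonal to the $n$-th Wiener chaos of $\widetilde B$. The case $n=0$ has just been settled. An element of chaos $n+1$ has the form $\int J_s\dd\widetilde B_s$, where the components of $J_s$ belong to chaos $n$. The components of $\gamma_{T,\phi}(s,\cdot)$ lie in $L^2(\pi_s)$ for a.e.\ $s$. So the It\^o isometry and the induction hypothesis show that \eqref{eq:diff} is orthogonal to $\int J_s\dd\widetilde B_s$. The functions $\phi$ span a dense subspace of $L^2(\pi_T)$, which completes the induction.

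Consequently $\E[\phi(Y_T)\mid\widetilde B]=\phi(\widetilde X_T)$. Since $\phi(Y_T)$ and $\phi(\widetilde X_T)$ have the same second moment, they are equal a.s. It remains to take $\phi$ strictly increasing.
\end{proof}

\begin{theorem}\label{thm:inj}
Let $\Xi$ be monotone and let $c:[0,\infty)\times\overline\R\to\R^d$ be Borel. A Wiener process $W$ has at most one shift $B$ satisfying
\begin{equation}\label{eq:shift}
B_t=W_t+\int_0^tc(s,\Xi_s(B))\dd s,\qquad t\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
Let $B,B'$ be two such shifts and use the notation of Theorem~\ref{thm:max}. The drift of $\widetilde B$ is $c(s,X_s\vee X'_s)=c(s,\Xi_s(\widetilde B))$ a.e., so $\widetilde B$ also satisfies \eqref{eq:shift}. By Lemma~\ref{lem:girs}, the three shifts have the same law. Thus $X_t$, $X'_t$ and $X_t\vee X'_t$ have the same law, which forces $X_t=X'_t$ a.s.\ for every $t$. Now \eqref{eq:shift} and Fubini's theorem give $B=B'$.
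\end{proof}

\section{Ordinary Drift --- Existence and Uniqueness}\label{sec:ord}

To apply these results, we need to know that solutions are monotone. Pathwise uniqueness from the single point $x_0$ is enough for this.

\begin{lemma}\label{lem:mono}
Suppose that Eq.~\eqref{eq:ord} has a solution and that pathwise uniqueness holds. Let $\Xi$ be a predictable version of the functional which expresses the solution in terms of its Wiener process. Then $\Xi$ is monotone.
\end{lemma}

\begin{proof}
Fix $s\le t$. On $(\W^3,\mu^{\otimes3})$, with coordinates $(w,w',v)$ and their joint filtration, consider the solutions $Y=\Xi(w\oplus_sv)$ and $Y'=\Xi(w'\oplus_sv)$. Let $\tau=\inf\{u\ge s:Y_u=Y'_u\}$. The process which equals $Y$ before $\tau$ and $Y'$ afterwards is a solution driven by $w\oplus_sv$, so it equals $Y$. By continuity, a.s.,
\begin{equation}\label{eq:order}
\Xi_s(w)\le\Xi_s(w')\quad\Longrightarrow\quad\Xi_t(w\oplus_sv)\le\Xi_t(w'\oplus_sv).
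\end{equation}
Let $\Phi(x,v)$ be the $\mu$-essential supremum of $\Xi_t(\,\cdot\oplus_sv)$ on $\{\Xi_s\le x\}$, with value $-\infty$ if this set is null. It is increasing in $x$, and jointly Borel by Fubini's theorem. From \eqref{eq:order} we get $\Phi(\Xi_s(w'),v)\le\Xi_t(w'\oplus_sv)$ a.e.

For the reverse inequality fix $v$. Choose a countable dense subset of $\overline\R$ containing $\pm\infty$ and the discontinuities of $\Phi(\cdot,v)$. For a.e.\ $w$, we have $\Xi_t(w\oplus_sv)\le\Phi(x,v)$ for all $x\ge\Xi_s(w)$ in this set. Hence $\Xi_t(w\oplus_sv)\le\Phi(\Xi_s(w),v)$.
\end{proof}

For a Borel function $c$ with values in $\R^d$, extended by $c(t,\pm\infty)=0$, consider
\begin{equation}\label{eq:pert}
X_t=x_0+\int_0^tb(s,X_s)\dd W_s+\int_0^t(a+b\cdot c)(s,X_s)\dd s .
\end{equation}
We call pathwise uniqueness for Eq.~\eqref{eq:ord} \emph{local} if every process satisfying the equation up to a stopping time agrees, up to that time, with the solution driven by the same Wiener process. This follows from pathwise uniqueness whenever such processes can be continued to solutions.

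\begin{theorem}\label{thm:ord}
Let $a,b,c$ be arbitrary Borel functions. Suppose that Eq.~\eqref{eq:ord} has a solution and that pathwise uniqueness holds for it.

(i) If $c$ is bounded, then Eq.~\eqref{eq:pert} has a strong solution, and pathwise uniqueness holds for it.

(ii) Let $c$ be arbitrary, and suppose that pathwise uniqueness for Eq.~\eqref{eq:ord} is local. Then pathwise uniqueness holds for Eq.~\eqref{eq:pert} among the solutions with $\int_0^t|c(s,X_s)|^2\dd s<\infty$ a.s.\ for all $t$, and every such solution is strong.
\end{theorem}

\begin{proof}
Let $\Xi$ be as in Lemma~\ref{lem:mono}. Let $X$ be a solution of Eq.~\eqref{eq:pert}, in case (ii) with the stated integrability. Then $B=W+\int_0^\cdot c(s,X_s)\dd s$ is a shift of $W$, and $X$ satisfies \eqref{eq:ord} with this $B$. We claim that $X=\Xi(B)$.

In case (i), realize $(X,W)$ on its canonical path space. Girsanov's theorem provides a measure, equivalent to the given one on every bounded time interval, under which $B$ is a Wiener process. The claim follows from pathwise uniqueness for Eq.~\eqref{eq:ord}. In case (ii), take $\tau_n$, $B^n$ and $\PP_n$ from the proof of Lemma~\ref{lem:girs}. Under $\PP_n$, the process $X$ solves Eq.~\eqref{eq:ord} up to $\tau_n$ with the Wiener process $B^n$. Hence $X=\Xi(B^n)=\Xi(B)$ on $[0,\tau_n]$, and $\tau_n\uparrow\infty$.

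Thus $B$ satisfies \eqref{eq:shift}. If $X'$ is a second solution with the same $W$, Theorem~\ref{thm:inj} gives $B'=B$, and so $X'=X$. Applying this to two copies of $X$ which are conditionally independent given $W$, as in \cite{YW}, shows that $X$ is strong. In case (i), a solution exists by Girsanov's theorem.
\end{proof}

Taking $c=\pm ab/|b|^2$, we obtain Zvonkin's theorem with its regularity hypothesis replaced by a necessary and sufficient one.

\begin{corollary}
Let $b$ be Borel with $\inf|b|>0$, and let $a$ be Borel and bounded. Then Eq.~\eqref{eq:ord} has a pathwise unique solution if and only if the same equation with $a=0$ has.
\end{corollary}

\begin{remark}
For degenerate $b$, the added drift $b\cdot c$ cannot be replaced by an arbitrary bounded function. The equation $\mathrm dX=\ind_{\{X>0\}}\dd B+\lambda\dd t$ is pathwise unique for $\lambda=0$ and has no strong solution for $\lambda>0$; see \cite{KSS}. By \cite{T75}, $c$ cannot be allowed to depend on the past of $X$. \dia
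\end{remark}

We now show that Theorem~\ref{thm:ord} fails in the plane, even for a uniformly elliptic diagonal diffusion matrix and a smooth drift which is linear in $x$. For additive noise, failure of strong existence caused by \emph{singular} drifts was recently established in \cite{HR,LZ}. Like the construction of \cite{HR}, ours alternates two mechanisms on time intervals accumulating at zero.

For $k\ge1$ put $t_k=4^{-k}$, $I_k=[t_k,2t_k)$ and $J_k=[2t_k,4t_k)$. Choose a $C^\infty$ function $\chi:[0,\infty)\to[0,1/4]$ which vanishes outside $\bigcup_kJ_k$ and has $\chi_k:=\int_{J_k}\chi>0$ for all $k$. Let $\lambda(t)=\lambda_k:=2/(\chi_{k+1}t_{k+1})$ on $I_k$, and $\lambda(t)=0$ outside $\bigcup_kI_k$. Since $\chi_{k+1}\le t_{k+1}/2$, we have $t_k\lambda_k^2\ge2^{k+2}$.

\begin{proposition}\label{prop:plane}
Consider the system
\[
\mathrm dX^1_t=\mathrm dB^1_t+\kappa\,\chi(t)X^2_t\dd t,\qquad\mathrm dX^2_t=\bigl(2+\sin(\lambda(t)X^1_t)\bigr)\dd B^2_t,\qquad X_0=0 .
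\]
For $\kappa=0$ it has a pathwise unique solution. For $\kappa=1$ it has a solution which is unique in law, but no strong solution.
\end{proposition}

\begin{proof}
For $\kappa=0$ the solution is explicit. Its second component is a martingale with $\mathrm d\langle X^2\rangle\le9\dd t$, so Novikov's condition holds for $\chi X^2$. Girsanov's theorem gives existence for $\kappa=1$, and uniqueness in law follows as in Lemma~\ref{lem:girs}.

Suppose that $X=\Xi(B)$ is a strong solution for $\kappa=1$. Obtain $B^{(n)}$ from $B$ by replacing the increments of $B^1$ on $J_{n+1}$ by independent ones. Write $(\Delta,Z)=\Xi(B)-\Xi(B^{(n)})$. All $B^{(n)}$ have law $\mu$, and they converge to $B$ uniformly in probability. By Lusin's theorem,
\begin{equation}\label{eq:lusin}
\Delta_t\to0\quad\text{in probability as $n\to\infty$, for each }t .
\end{equation}

For $k\le n$ let $A_k=\{|\sin(\lambda_k\Delta_{t_k}/2)|\ge2^{-k}\}$. There is a universal constant $C$ such that $\PP(|\sin\zeta|<\eps)\le C\eps$ for every Gaussian $\zeta$ with variance at least $1$. We have $Z=0$ on $[0,t_n]$, and $\Delta_{t_n}$ is Gaussian with variance $t_n$. Hence $\PP(A_n^c)\le C2^{-n}$.

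Let $2\le k\le n$. On $I_k$, the process $\Delta$ is constant and $X^1$ has the increments of $B^1$. Condition on the past up to $t_k$ and on these increments. Then $Z_{2t_k}$ is Gaussian with variance $4\sin^2(\lambda_k\Delta_{t_k}/2)\,q_k$, where
\[
q_k=\int_{I_k}\cos^2\bigl(\lambda_k(X^1_s-\Delta_{t_k}/2)\bigr)\dd s .
\]
Since $\E\bigl|\int_{I_k}e^{2i\lambda_kB^1_s}\dd s\bigr|^2\le t_k/\lambda_k^2$, Chebyshev's inequality gives $\PP(q_k<t_k/4)\le4/(t_k\lambda_k^2)\le2^{-k}$. On $A_k\cap\{q_k\ge t_k/4\}$, the conditional variance of $Z_{2t_k}$ is at least $t_k^2$.

On $J_k$ the process $Z$ is constant, so $\Delta_{t_{k-1}}=\Delta_{t_k}+\chi_kZ_{2t_k}$. On the event just considered, $\lambda_{k-1}\Delta_{t_{k-1}}/2$ is therefore conditionally Gaussian with variance at least $1$. Thus $\PP(A_k\setminus A_{k-1})\le(1+2C)2^{-k}$. Summing, we get $\PP(A_j^c)\le(1+3C)2^{-j}$ for all $n\ge j$. For a large fixed $j$ this contradicts \eqref{eq:lusin}.
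\end{proof}

\section{Generalized Drift --- Existence and Uniqueness}\label{sec:gen}

A local time drift cannot in general be removed by a change of measure. For time-independent $b$, however, smoothing in the noise gives functions that are regular enough for the generalized It\^o formula, and arbitrary drifts of bounded variation can be handled. From now on $d=1$. We begin with the behaviour of (LT) under space transformations.

\begin{lemma}\label{lem:transfer}
Let $g$ be positive and right-continuous on an open interval containing the open set $O$, with $g$ and $1/g$ of locally bounded variation. Let $G$ be a primitive of $g$, and put $\sigma=(bg)\circ G^{-1}$. Then $b$ satisfies (LT) on $O$ if and only if $\sigma$ satisfies (LT) on $G(O)$.
\end{lemma}

\begin{proof}
On compact intervals, $G$ and $G^{-1}$ are Lipschitz and are differences of convex functions. The countably many jumps of $g$ carry no quadratic variation. By the generalized It\^o formula, $G$ maps the $b$-pairs with values in a compact interval $I\subseteq O$ bijectively onto the $\sigma$-pairs with values in $G(I)$. The assertion follows from Lemma~\ref{lem:comp}.
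\end{proof}

The main step is the next proposition.

\begin{proposition}\label{prop:key}
Let $b$ be a Borel function without zeros on a compact interval $I$, with $\int_Ib^{-2}<\infty$. Suppose that for every $x\in I$ there is an adapted process $\Xi^x$ on the completed Wiener space which starts at $x$, solves Eq.~\eqref{eq:none} until it hits $\partial I$, and is stopped there. Suppose also that $\Xi^x\le\Xi^y$ a.s.\ whenever $x\le y$. Then $b$ satisfies (LT) on the interior of $I$.
\end{proposition}

\begin{proof}
After an affine change of variables, $I=[0,1]$. In this proof $\Hi=L^2(\mu)$. We put $m(\mathrm dx)=b^{-2}(x)\dd x$ and $D\varphi=b\varphi'$, so that $\|D\varphi\|^2_{L^2(m)}=\int_0^1|\varphi'|^2\dd x$. The latter expression is taken as the squared norm of $H^1_0=H^1_0(0,1)$, also for Hilbert space valued functions.

Let $\tau$ be the time at which $\Xi^x$ hits $\{0,1\}$. Tanaka's formula bounds the expected local times of $\Xi^x$ by $1$, so the occupation times formula gives $\E_\mu\tau\le m(I)<\infty$. Define
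\[
u(x)=\Xi^x_\tau=x+\int_0^\tau b(\Xi^x_t)\dd w_t\in\Hi .
\]
This is an indicator with mean $x$, and it increases with $x$. Hence
\begin{equation}\label{eq:helix}
\|u(x)-u(y)\|^2=|x-y| .
\end{equation}

\emph{Step 1: Eigenfunctions.} The space $H^1_0$ is densely and compactly embedded in $L^2(m)$. So $L^2(m)$ has an orthonormal basis $(e_k)\subseteq H^1_0$ with $e_k''=-2\lambda_kb^{-2}e_k$ and $\lambda_k>0$. The functions $e_k/\sqrt{2\lambda_k}$ form an orthonormal basis of $H^1_0$. Parseval's identity for evaluation at $x$ reads $\sum_ke_k(x)^2/(2\lambda_k)=x(1-x)$, whence $\sum_k\lambda_k^{-1}<\infty$. Each $e_k'$ is absolutely continuous and has a zero, so
\[
\|e_k\|_\infty\le\|e_k'\|_\infty\le\int_0^1|e_k''|\dd x\le2\lambda_k\,m(I)^{1/2}.
\]
Therefore $P_t\varphi=\sum_ke^{-\lambda_kt}\,e_k\int\varphi e_k\dd m$ converges in $C^1(I)$ for $t>0$ and $\varphi\in L^2(m)$, also for Hilbert space valued $\varphi$. If $X$ belongs to a $b$-pair with values in $I$, the generalized It\^o formula gives
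\begin{equation}\label{eq:ek}
\mathrm de_k(X_t)=e_k'(X_t)\dd X_t-\lambda_ke_k(X_t)\dd t\qquad\text{on }[0,S].
\end{equation}

\emph{Step 2: Chaos expansion.} We derive the expansion of \cite{VK} in our setting. For $t>0$ and $\varphi\in L^2(m)$,
\begin{equation}\label{eq:VK}
\varphi(\Xi^x_t)\ind_{\{t<\tau\}}=P_t\varphi(x)+\int_0^t(DP_{t-s}\varphi)(\Xi^x_s)\ind_{\{s<\tau\}}\dd w_s .
\end{equation}
For linear combinations of the $e_k$ this follows from \eqref{eq:ek}. These combinations are dense in $C_0(0,1)$. Taking expectations thus shows that, on $(0,1)$, the law of $\Xi^x_t$ has the bounded $m$-density $\sum_ke^{-\lambda_kt}e_k(x)e_k$. Now \eqref{eq:VK} extends to $L^2(m)$ by the It\^o isometry. The limit of the integrands is identified by their pointwise convergence for $s<t$.

Let $u_n(x)$ be the component of $u(x)$ in the $n$-th chaos, so $u_0(x)=x$. We identify this chaos with $L^2(\R_+^n)$ by writing the kernel of an iterated integral over $t_1<\dots<t_n$ as a function of the gaps $s_1=t_1$, $s_i=t_i-t_{i-1}$. Since $b=Du_0\in L^2(m)$, iteration of \eqref{eq:VK} gives
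\begin{equation}\label{eq:kernel}
u_n(x)(s_1,\dots,s_n)=(P_{s_1}DP_{s_2}D\cdots P_{s_n}Du_0)(x).
\end{equation}
For a Hilbert space $\mathcal K$ and $\Psi=\sum_ke_k\Psi_k\in L^2(m;\mathcal K)$, define
\[
J\Psi(x)=\bigl(s\mapsto P_s\Psi(x)\bigr)=\sum_ke_k(x)\,\bigl(s\mapsto e^{-\lambda_ks}\Psi_k\bigr).
\]
As $\int_0^\infty e^{-2\lambda_ks}\dd s=1/(2\lambda_k)$, the map $J$ is an isometry from $L^2(m;\mathcal K)$ into $H^1_0(0,1;L^2(\R_+;\mathcal K))$. Formula \eqref{eq:kernel} says that $u_n=JDu_{n-1}$. By induction, $u_n$ has $H^1_0$-norm $1$ for every $n\ge1$.

Fix $0<r<1$ and put
\[
U=Q_ru=\sum_{n\ge0}r^nu_n,\qquad\Psi=DU=\sum_ke_k\Psi_k\in L^2(m;\Hi).
\]
Splitting off the variable $s_1$ identifies the orthogonal complement of the constants in $\Hi$ with $L^2(\R_+;\Hi)$. Under this identification $U-u_0=rJ\Psi$. Hence $U(x)=x+\sum_ke_k(x)U_k$, where the series converges in $H^1_0$ and
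\begin{equation}\label{eq:lyap}
(U_k,1)=0,\qquad(\lambda_j+\lambda_k)(U_j,U_k)=r^2(\Psi_j,\Psi_k).
\end{equation}

\emph{Step 3: An It\^o formula.} For $\eps>0$ put
\[
U_\eps(x)=x+\sum_ke^{-\lambda_k\eps}e_k(x)U_k,\qquad\Psi_\eps=P_\eps\Psi .
\]
As $\eps\downarrow0$, we have $U_\eps\to U$ uniformly, and both $DU_\eps$ and $\Psi_\eps$ tend to $\Psi$ in $L^2(m;\Hi)$. By \eqref{eq:ek}, $U_\eps(x)$ is the integral of $U$ against the law of $\Xi^x_\eps$. These laws increase stochastically with $x$, and $U$ is increasing with $0\le U\le1$ for the a.e.\ order of $\Hi$. Hence $U_\eps$ is increasing and $0\le U_\eps\le1$. Its derivative $U'_\eps(x)$ is thus a non-negative random variable, and it has mean $1$ by \eqref{eq:lyap}. It follows that
\begin{equation}\label{eq:beta}
\beta(x,y):=2\bigl(U'_\eps(x),U_\eps(x)-U_\eps(y)\bigr)\quad\text{satisfies}\quad|\beta(x,y)|\le2\cdot\ind_{\{x\ne y\}} .
\end{equation}

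Let $(X,Y)$ be a $b$-pair with values in $I$. By \eqref{eq:ek}, \eqref{eq:lyap} and the product rule, on $[0,S]$,
\begin{equation}\label{eq:prod2}
\begin{split}
\mathrm d(U_\eps(X),U_\eps(Y))={}&(U'_\eps(X),U_\eps(Y))\dd X+(U_\eps(X),U'_\eps(Y))\dd Y\\
&+\bigl[(DU_\eps(X),DU_\eps(Y))-r^2(\Psi_\eps(X),\Psi_\eps(Y))\bigr]\dd t .
\end{split}
\end{equation}
Indeed, this holds when the series for $U_\eps$ and $\Psi_\eps$ are truncated at the same index, and both series converge in $C^1$.

\emph{Step 4: The second order term.} Take $X=Y=\Xi^{1/2}$ in \eqref{eq:prod2}, integrate up to $\tau$ and take expectations. We have $U_\eps(0)=0$ and $U_\eps(1)=1$. By Tanaka's formula, the expected local time of $\Xi^{1/2}$ at $y$ up to $\tau$ is $y\wedge(1-y)$. Using the occupation times formula and letting $\eps\downarrow0$, we find
\begin{equation}\label{eq:diss}
(1-r^2)\int_0^1\|\Psi(y)\|^2\,\bigl(y\wedge(1-y)\bigr)\,m(\mathrm dy)=\tfrac12-\|Q_ru(\tfrac12)\|^2 .
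\end{equation}
Since $\|u(\frac12)\|^2=\frac12$, the right-hand side tends to $0$ as $r\uparrow1$.

\emph{Step 5: Conclusion.} Let $(X,Y)$ be a $b$-pair with values in a compact interval $I_0\subseteq(0,1)$. Put $R(x,y)=\|U_\eps(x)-U_\eps(y)\|^2$. Applying \eqref{eq:prod2} to $(X,X)$, $(X,Y)$ and $(Y,Y)$, we obtain
\begin{equation}\label{eq:R}
\begin{split}
R(X_t,Y_t)-R(X_0,Y_0)={}&\int_0^t\beta(X_s,Y_s)\dd X_s+\int_0^t\beta(Y_s,X_s)\dd Y_s\\
&+\int_0^{t\wedge S}q(X_s,Y_s)\dd s,
\end{split}
\end{equation}
where $q(x,y)=\|DU_\eps(x)-DU_\eps(y)\|^2-r^2\|\Psi_\eps(x)-\Psi_\eps(y)\|^2$.

The variable $\Lambda_t=\sup_y(L^X_+(t,y)+L^Y_+(t,y))$ is a.s.\ finite. Since $b$ has no zeros, every Borel $h\ge0$ satisfies
\[
\int_0^{t\wedge S}\bigl(h(X_s)+h(Y_s)\bigr)\dd s\le\Lambda_t\int_{I_0}h\dd m .
\]
Together with the convergence in $L^2(m;\Hi)$ noted in Step 3, this gives, a.s.,
\[
\lim_{\eps\downarrow0}\int_0^{t\wedge S}|q(X_s,Y_s)|\dd s=(1-r^2)\int_0^{t\wedge S}\|\Psi(X_s)-\Psi(Y_s)\|^2\dd s\le2\Lambda_t(1-r^2)\int_{I_0}\|\Psi\|^2\dd m .
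\]
By \eqref{eq:diss}, the last expression tends to $0$ as $r\uparrow1$. By \eqref{eq:helix}, the set $u(I)$ is compact in $\Hi$, and $R(x,y)\to|x-y|$ uniformly as first $\eps\downarrow0$ and then $r\uparrow1$. Along a suitable diagonal sequence $(r_n,\eps_n)$, the sum of the two stochastic integrals in \eqref{eq:R} therefore converges in probability to $|X_t-Y_t|-|X_0-Y_0|$ for every $t$. In view of \eqref{eq:beta}, Lemma~\ref{lem:limit} shows that $X-Y$ has no local time at zero.
\end{proof}

\begin{theorem}\label{thm:gen}
Let $b$ be an arbitrary real Borel function and $\nu$ an arbitrary drift measure. The following statements are equivalent.

(i) For every initial distribution, Eq.~\eqref{eq:none} has a pathwise unique solution.

(ii) For every initial distribution, Eq.~\eqref{eq:gen} has a pathwise unique solution.

(iii) $E_b=N_b$, and $b$ satisfies (LT) on $\R\setminus E_b$.
\end{theorem}

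\begin{proof}
Statement (iii) does not involve $\nu$, and (i) is the case $\nu=0$ of (ii). So it suffices to prove that (ii) and (iii) are equivalent. Take $g_\nu$ and $G$ from Theorem~\ref{thm:ES}(iii), and put $\sigma=(bg_\nu)\circ G^{-1}$.

Assume (ii). Uniqueness in law holds, so $E_b=N_b$. For every $x$ there is a strong solution $X^x$ on the Wiener space starting at $x$. If we follow $X^x$ until it meets $X^y$, and follow $X^y$ afterwards, we obtain a solution, because local times add under such pasting. Pathwise uniqueness and continuity therefore give $X^x\le X^y$ for $x\le y$.

Let $I\subseteq\R\setminus E_b$ be a compact interval. On $G(I)$ the function $\sigma$ has no zeros, and $\int_{G(I)}\sigma^{-2}=\int_Ib^{-2}g_\nu^{-1}<\infty$. Stopping at the boundary of an interval preserves the order of continuous paths started in it. Hence the processes $G(X^x)$, $x\in I$, stopped at $\partial G(I)$, satisfy the hypotheses of Proposition~\ref{prop:key} for $\sigma$. Thus $\sigma$ satisfies (LT) on $G(\R\setminus E_b)$, and Lemma~\ref{lem:transfer} yields (iii).

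The converse is the known argument (cf.\ \cite{LG84,R,MOT}). Assume (iii). Solutions exist by Theorem~\ref{thm:ES}(i). Let $X,Y$ be two solutions with the same initial value and Wiener process. On $\{X_0\in E_b\}$ both are constant. Let $O$ be a component of $\R\setminus E_b$ and let $I\subseteq O$ be a compact interval. On $\{X_0\in I\}$, stop both processes when one of them hits $\partial I$. Then $G(X)-G(Y)$ is a bounded martingale starting at zero, and it has no local time at zero by Lemma~\ref{lem:transfer}. By Tanaka's formula its absolute value has expectation zero.

Letting $I$ increase to $O$, we see that on $\{X_0\in O\}$ the two solutions agree until they leave $O$. They leave it at a common point of $E_b\cup\{\pm\infty\}$, where both remain by Theorem~\ref{thm:ES}(ii) and the definition of a solution.
\end{proof}

\begin{remark}
Suppose that $b$ has no zeros and that $b^{-2}$ is locally integrable. Then pathwise uniqueness for Eq.~\eqref{eq:none} is equivalent to (LT) on $\R$, and it can be substituted for (LT) in any result which assumes that condition. We give two examples, both for non-exploding solutions.

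First, uniqueness in law implies pathwise uniqueness for $\mathrm dX=b(X)\dd B+a(t,X)\dd t$ with an arbitrary Borel $a$, since the maximum of two solutions is a solution. No square integrability of the drift is needed here.

Second, if each of $b_1,\dots,b_n$ is a pathwise unique coefficient of this kind, then the system $\mathrm dX^i=b_i(X^i)\dd B^i+a_i(X^1,\dots,X^n)\dd t$ is pathwise unique for all Lipschitz functions $a_i$. This follows from Tanaka's formula and Gronwall's lemma. \dia
\end{remark}

\section{Singular Drift --- Uniqueness and Non-uniqueness}\label{sec:sing}

We finally turn to the equation introduced in \cite{BE},
\begin{equation}\label{eq:sing}
X_t=X_0+\int_0^tb(X_s)\dd B_s+\int_\R L^X_m(t,y)\dd f(y).
\end{equation}
The drift function $f\ge0$ is right-continuous and of locally bounded variation, and $1/f$ is locally integrable. The local time $L^X_m$ is the occupation density with respect to $2f(y)\dd y$. Let $F$ be the set of points where $f$ or its left limit vanishes.

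Put $G(x)=\int_0^xf^{-1}(y)\dd y$. Let $\sigma=(b/f)\circ G^{-1}$ on $G(\R)$, with $0/0=0$ and infinite values replaced by $1$, and let $\sigma=0$ elsewhere. Suppose that $F$ is countable. By \cite[Proposition 5.11]{BE}, the \emph{skew good solutions} of Eq.~\eqref{eq:sing} with skewness parameter $\nu$ are exactly the processes $X$ for which $G(X)$ solves Eq.~\eqref{eq:gen}, with coefficient $\sigma$ and drift measure $\nu\circ G^{-1}$, until it leaves $G(\R)$. They exist and are unique in law for every initial distribution if and only if $E_{b/\sqrt f}=N_b$, which is equivalent to $E_\sigma=N_\sigma$; see \cite[Theorem 5.19 and Lemma 4.1]{BE}.

\begin{corollary}\label{cor:sing}
Let $F$ be countable and $E_{b/\sqrt f}=N_b$. The skew good solution with parameter $\nu$ is pathwise unique for every initial distribution if and only if $\sigma$ satisfies (LT) on $\R\setminus E_\sigma$. This property does not depend on $\nu$. It is unchanged when $f$ is multiplied by a positive right-continuous function $g$ with $g$ and $1/g$ of locally bounded variation.
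\end{corollary}

\begin{proof}
The set function $\nu\circ G^{-1}$ is a finite signed measure on each compact subinterval of $G(\R)$. The proof of Theorem~\ref{thm:gen} is local, and it applies with state space $G(\R)$. This gives the first two assertions.

Replacing $f$ by $fg$ transforms $\sigma$ as in Lemma~\ref{lem:transfer}, by a primitive of $1/(g\circ G^{-1})$, apart from a change of non-zero values on a Lebesgue null set. Such a change does not alter the class of $\sigma$-pairs, because by the occupation times formula they spend no time in that set before $S$.
\end{proof}

In contrast to Theorem~\ref{thm:gen}, the dependence on $f$ cannot be removed altogether. The necessity of (LT) gives a short proof of this for the first example of a singular drift function in \cite{BE}.

\begin{proposition}\label{prop:ex}
Let $b=1$ and $f(x)=\ind_{(-\infty,0)}(x)+\sqrt x\,\ind_{(0,\infty)}(x)$. Then Eq.~\eqref{eq:sing} with $X_0=0$ has a solution which is unique in law, but it has no strong solution.
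\end{proposition}

\begin{proof}
Here $F=\{0\}$, and the left limits of $f$ never vanish. By \cite[Corollary 2.7 and Proposition 4.3]{BE}, $X$ is a solution if and only if $Y=G(X)$ solves
\begin{equation}\label{eq:ex}
\mathrm dY=\sigma(Y)\dd B,\qquad\sigma(y)=1\ \ (y\le0),\qquad\sigma(y)=2/y\ \ (y>0).
\end{equation}
Since $E_\sigma=N_\sigma=\emptyset$, existence and uniqueness in law hold. Suppose that there is a strong solution from $0$. By \cite{C}, pathwise uniqueness holds from $0$. As $\sigma$ is locally Lipschitz away from $0$, it then holds for every initial distribution. By Theorem~\ref{thm:gen}, $\sigma$ satisfies (LT) on $\R$.

Let $Y$ solve \eqref{eq:ex} with $Y_0=0$. Put $\overline B_t=\max_{s\le t}B_s$ and $R=B-\overline B\le0$. Then $(R,Y)$ is a $\sigma$-pair, so $R-Y$ has no local time at zero. On $\{R\ge Y\}$ we have $\mathrm d(R-Y)=-\mathrm d\overline B$. Tanaka's formula gives $(R-Y)^+=0$, and \eqref{eq:tanaka} gives $\int\ind_{\{R=Y\}}\dd\overline B=0$. Since $\overline B$ grows only when $R=0$, the measure $\mathrm d\overline B$ is carried by $\{Y>0\}$.

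During a positive excursion of $Y$ beginning at time $s$, It\^o's formula yields
\[
\tfrac14Y_t^2=B_t-B_s+\int_s^tY_u^{-2}\dd u\ge B_t-\overline B_s .
\]
Hence $\overline B_t-\overline B_s\le\frac14\max_{[s,t]}Y^2$. Let $\tau=1\wedge\inf\{t:|Y_t|=1\}$, and let $n(y)$ be the number of positive excursions which reach $y$ by time $\tau$. Summing over the excursions, we get
\[
\overline B_\tau\le\frac12\int_0^1y\,n(y)\dd y .
\]
By Doob's upcrossing inequality and $Y\ge R$,
\[
y\,\E n(y)\le\E Y_\tau^+=\E Y_\tau^-\le\E(-R_\tau)=\E\overline B_\tau .
\]
Thus $\E\overline B_\tau\le\frac12\E\overline B_\tau$. This is impossible, because $0<\E\overline B_\tau<\infty$.
\end{proof}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

For a continuous semimartingale $Z$, Tanaka's formula gives
\begin{equation}\label{eq:tanaka}
\begin{split}
\int_0^t\ind_{\{Z_s=0\}}\dd|Z|_s&=\tfrac12\bigl(L^Z_+(t,0)+L^Z_-(t,0)\bigr),\\
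\int_0^t\ind_{\{Z_s=0\}}\dd Z_s&=\tfrac12\bigl(L^Z_+(t,0)-L^Z_-(t,0)\bigr).
\end{split}
\end{equation}
The first lemma is a form of the comparison theorem for local times of Y.~Ouknine \cite{O}.

\begin{lemma}\label{lem:comp}
Let $Z,Z'$ be continuous semimartingales with the same zeros, and suppose that $|Z|\le C|Z'|$ for a constant $C$. If $Z'$ has no local time at zero, then neither has $Z$.
\end{lemma}

\begin{proof}
The semimartingale $A=C|Z'|-|Z|$ is non-negative, so $\int\ind_{\{A=0\}}\dd A$ is increasing by \eqref{eq:tanaka}. Since $\{Z=0\}\subseteq\{A=0\}$, the process $\int\ind_{\{Z=0\}}\dd A$ is increasing as well. By \eqref{eq:tanaka} it equals $-\frac12(L^Z_+(\cdot,0)+L^Z_-(\cdot,0))$, so it vanishes.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $Z$ and $S^1,\dots,S^k$ be continuous semimartingales. Let $\beta^n$ be predictable $\R^k$-valued processes with $|\beta^n|\le C\,\ind_{\{Z\ne0\}}$. Suppose that $\int_0^t\beta^n\dd S\to|Z_t|-|Z_0|$ in probability for every $t$. Then $Z$ has no local time at zero.
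\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume a.s.\ convergence at all rational times. Let $A$ be the sum of the quadratic variations of the $S^i$ and of the total variations of their drifts. Then $\kappa=\PP(\mathrm d\omega)\,e^{-A_t}\dd A_t$ is a finite measure on the predictable $\sigma$-algebra.

By weak compactness in $L^2(\kappa)$ and Mazur's lemma, there are convex combinations of $\beta^n,\beta^{n+1},\dots$ which converge $\kappa$-a.e.\ to a predictable $\beta$ with $|\beta|\le C\,\ind_{\{Z\ne0\}}$. Dominated convergence for stochastic integrals gives $|Z|-|Z_0|=\int\beta\dd S$, first at rational times and then everywhere. Hence $\int\ind_{\{Z=0\}}\dd|Z|=0$, and \eqref{eq:tanaka} applies.
\end{proof}

The last lemma is a standard consequence of Girsanov's theorem.

\begin{lemma}\label{lem:girs}
Let $B=W+\int_0^\cdot\theta_s\dd s$ be a shift. Its law is absolutely continuous with respect to $\mu$ on each $\mathcal W_t$. If $\theta=\vartheta(B)$ for a $(\mathcal W_t)$-predictable process $\vartheta$, then the law of $B$ depends only on $\vartheta$.
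\end{lemma}

\begin{proof}
Let $\tau_n$ be the time at which $\int_0^\cdot|\theta_s|^2\dd s$ reaches $n$, so that $\tau_n\uparrow\infty$. The process $B^n=W+\int_0^{\cdot\wedge\tau_n}\theta_s\dd s$ is a Wiener process under the equivalent measure $\PP_n$ given by
\[
\frac{\mathrm d\PP}{\mathrm d\PP_n}=\exp\Bigl(\int_0^{\tau_n}\theta_s\dd B^n_s-\frac12\int_0^{\tau_n}|\theta_s|^2\dd s\Bigr).
\]
Since $B=B^n$ on $[0,\tau_n]$, the first assertion follows. If $\theta=\vartheta(B)$, then $\tau_n$ and this density are functionals of $B^n$ which depend only on $\vartheta$. So $\vartheta$ determines the law of $B$ stopped at $\tau_n$, for every $n$.
\end{proof}

\end{document}
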